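\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathrm{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\e}{\varepsilon}
\newcommand{\pool}{\emph{PoolWalk}}
\newcommand{\header}[1]{\medskip\noindent\textbf{#1}}

\title{Estimating Single-Node PageRank with Instance-Optimal\\ Query Complexity on Every Undirected Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a constant teleport probability $\alpha$, the PageRank $\pi(t)$ of a node $t$ in an undirected graph with $n$ nodes and $m$ edges can be estimated in $O(\min\{d_t,\sqrt m\})$ time, and this is optimal in the worst case. How hard a \emph{given} node of a \emph{given} undirected graph is has remained unknown. Answers of this kind exist only for directed graphs, for constant $\alpha$, and up to polylogarithmic factors.

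In this paper, we determine the query complexity of estimating $n\pi(t)$ by local exploration on every undirected graph and for every $\alpha$. We propose an algorithm, \pool, whose cost on each input is within an absolute constant factor of the cost of any correct algorithm with a constant-factor smaller error, even one designed for that input. The constant depends on neither the graph nor $\alpha$, and the result also holds for heat kernel PageRank and every other distribution of walk lengths. For fixed $\alpha$, no slack in the error is needed, and the optimal time on every input is $\Theta(d_t/(n\pi(t)))$. This formula stays tight when algorithms know $n$ and have random access to the nodes, provided that $m\le n^2/\ln^2n$ and only $O(1)$ degrees are close to $n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

PageRank was introduced to rank web pages~\cite{BP98} and is now a standard measure of centrality in networks. Consider a graph $G=(V,E)$ with $n$ nodes and $m$ edges, and start a walk at a uniformly random node. Before each step, the walk stops with probability $\alpha$, the \emph{teleport probability}. Otherwise it moves to a random neighbor. The PageRank $\pi(t)$ is the probability that the walk stops at $t$. Often only one score is needed and the graph is too large to read. The \emph{single-node} problem asks for an estimate of that score with small relative error, using few queries to the graph.

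For undirected graphs and constant $\alpha$, Wang and Wei~\cite{WW23} solved this problem in $\tilde O(\min\{d_t,\sqrt m\})$ time, where $d_t$ is the degree of $t$, and asked whether there is a matching lower bound. Wang~\cite{Wang24} removed the logarithmic factor and constructed graphs on which the bound is attained. This shows that some inputs are hard, but it does not say how hard the input at hand is. For example, the center of a star has $\min\{d_t,\sqrt m\}=\Theta(\sqrt n)$, yet a constant number of queries suffices for it.

\header{Single-Node PageRank Beyond the Worst Case.}
The strongest answer to the question of Wang and Wei would be an algorithm with a matching lower bound \emph{on every input}. Such an algorithm is called \emph{instance-optimal}~\cite{FLN03}. Its competitors must be correct on all inputs, but they may be tailored to one. A competitor can, for instance, carry a complete copy of one graph and merely check that the input resembles it.

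\header{Limitations of Existing Results.}
Instance-optimal algorithms were recently found for PageRank~\cite{TW25} and single-pair Personalized PageRank~\cite{BJTWY26} on directed graphs. They leave three issues open.
\begin{itemize}
\item \underline{Undirected graphs.} A competitor that only has to be correct on undirected graphs can exploit symmetry. As noted in~\cite{TW25}, the directed algorithm cannot match such competitors.
\item \underline{The teleport probability.} Both results treat $\alpha$ as a constant. For small $\alpha$, walks are long, and the best strategy depends on the structure of the graph far from $t$.
\item \underline{Tightness.} Both results lose polylogarithmic factors in $n$.
\end{itemize}

\begin{table}[t]
\centering\small
\caption{Optimality guarantees under constant relative error and failure probability. The entry marked $\star$ compares against algorithms with a constant-factor smaller error.}\label{tbl:comparison}
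\begin{tabular}{lllll}
\toprule
Result & Graphs & $\alpha$ & Optimal on & Gap\\
\midrule
SetPush~\cite{WW23} & undirected & fixed & worst case (by~\cite{Wang24}) & $O(\log n)$\\
BackMC~\cite{Wang24} & undirected & fixed & worst case & $O(1)$\\
Thorup--Wang~\cite{TW25} & directed & fixed & each graph with few huge degrees & $\mathrm{polylog}\,n$\\
\midrule
Theorem~\ref{thm:main} ($n$ unknown) & undirected & \textbf{any} & \textbf{each graph} & $O(1)$ in queries $\star$\\
Corollary~\ref{cor:fixed} ($n$ unknown) & undirected & fixed & \textbf{each graph} & $O(1)$ in time\\
Corollary~\ref{cor:global} ($n$ known) & undirected & fixed & each graph in that corollary & $O(1)$ in time\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our Contributions}
We address all three issues; see Table~\ref{tbl:comparison}. Our main result is in the \emph{crawl model}, where an algorithm explores the graph from $t$ without knowing $n$ and estimates the normalized score $n\pi(t)$. We also treat the \emph{global model}, which adds knowledge of $n$ and random access to all nodes.
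\begin{itemize}
\item \textbf{Instance Optimality for Every Graph and Every $\alpha$.} Let $c$ be the relative error and $p_f$ the failure probability. For an absolute constant $K$, our algorithm \pool\ makes at most
\[
\frac Kc\left(\OPT_{c/K,\,p_f}(G,t)+\ln\frac1{p_f}\right)
\]
queries with probability $1-p_f$. Here $\OPT$ is the cost of the best algorithm tailored to $(G,t)$. This holds for every distribution of walk lengths. We also characterize $\OPT$ by an explicit quantity, the \emph{trace cost} (Theorem~\ref{thm:main}).

\item \textbf{A Formula for Fixed $\alpha$.} The optimal time on every instance is $\Theta(d_t/(n\pi(t)))$ (Corollary~\ref{cor:fixed}). This remains true in the global model for a class of graphs that includes all graphs with $O(n)$ edges (Corollary~\ref{cor:global}).

\item \textbf{Limits.} The factor $1/c$ above is necessary. In the global model, no instance-optimal algorithm exists if either $\alpha$ or the degrees are unrestricted (Theorem~\ref{thm:limits}).
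\end{itemize}
The main technical step is a lower bound that applies to an arbitrary graph. We replace a random set of edges by traps for the walk. From the fact that an algorithm must notice these traps, we extract a small core outside of which most walks use few edges. \pool\ benefits from this core without ever identifying it.

Two qualifications apply when $\alpha$ is not fixed. The optimality concerns queries and not running time, and the competitor is held to error $c/K$ instead of $c$. A constant slack of the latter kind also appears in instance-optimal distribution testing~\cite{VV17}.

\section{Preliminaries}\label{sec:pre}
Graphs are finite, simple and undirected, and each node has an adjacency list in an arbitrary order. We write $N(v)$ for the neighbors of $v$ and $d_v$ for its degree. A walk at an isolated node stays there. The target $t$ is not isolated. Throughout,
\[
0<c\le\tfrac12,\qquad 0<p_f\le\tfrac1{100},\qquad \lambda=\ln(1/p_f).
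\]

\subsection{PageRank and Reverse Walks}
Let $L$ be a random nonnegative integer with a known distribution. Define $\pi(t)$ as the probability that a simple random walk of $L$ steps from a uniformly random node ends at $t$. PageRank is the case $\Pr\{L=\ell\}=\alpha(1-\alpha)^\ell$. A Poisson $L$ gives heat kernel PageRank~\cite{Chung07}. Statements that mention $\alpha$ refer to PageRank, and all others hold for every $L$.

A \emph{reverse walk} is a simple random walk $X_0=t,X_1,\dots,X_L$. Its \emph{trace} $W$ is the set of edges it traverses, and its \emph{score} is $Y=1/d_{X_L}\in(0,1]$. Let $\mu=\E[Y]$. The transition matrix $P$ satisfies $d_sP^\ell(s,t)=d_tP^\ell(t,s)$. Dividing by $d_s$ and summing over the non-isolated nodes $s$ gives the identity behind~\cite{WW23,Wang24}:
\begin{equation}\label{eq:reverse}
n\pi(t)=d_t\,\mu .
\end{equation}
For PageRank, $\mu\ge\alpha/d_t$ and $\mu\ge\alpha\sqrt{2(1-\alpha)/m}$~\cite[proof of Theorem~2]{WW23}. Hence, for fixed $\alpha$,
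\begin{equation}\label{eq:worst}
\frac1\mu=\frac{d_t}{n\pi(t)}=O\left(\min\{d_t,\sqrt m\}\right).
\end{equation}

\subsection{Query Models and Instance Optimality}
There are three queries. A \emph{degree} query returns $d_v$, a \emph{neighbor} query $(v,i)$ returns the $i$-th entry in the list of $v$, and a \emph{pair} query tells whether $uv\in E$.
\begin{itemize}
\item In the \emph{crawl model}, the algorithm is given only $t$ and may query only nodes it has already seen. This is the undirected version of the model with unknown $n$ in~\cite{BJTWY26}.
\item In the \emph{global model}, $V=\{1,\dots,n\}$, the algorithm knows $n$, and it may query any node. In particular, it can sample nodes uniformly.
\end{itemize}

\begin{definition}
An estimate $\hat\rho$ is \emph{accurate} if $|\hat\rho-n\pi(t)|\le c\cdot n\pi(t)$. An algorithm is \emph{$(c,p_f)$-correct} if, on every input, its output is accurate with probability at least $1-p_f$. We denote by $\OPT_{c,p_f}(G,t)$ the infimum, over all $(c,p_f)$-correct algorithms, of the expected number of queries made on $(G,t)$.
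\end{definition}

When $n$ is known, estimating $n\pi(t)$ is the same as estimating $\pi(t)$. The quantity $\OPT$ is a form of randomized certificate complexity~\cite{Aar08}. We work in the crawl model until Section~\ref{sec:global}.

\begin{fact}[Chernoff Bounds]\label{fact:chernoff}
Let $X$ be a sum of independent variables in $[0,1]$, and let $0<\gamma\le1$. If $\E[X]\le M$, then $\Pr\{X\ge(1+\gamma)M\}\le e^{-\gamma^2M/3}$. If $\E[X]\ge M$, then $\Pr\{X\le(1-\gamma)M\}\le e^{-\gamma^2M/2}$.
\end{fact}

\section{Analysis of Existing Methods}\label{sec:related}

\subsection{Worst-Case Methods}
SetPush~\cite{WW23} evaluates Equation~\eqref{eq:reverse} by spreading probability mass from $t$ with randomized pushes. BackMC~\cite{Wang24} averages the scores of independent reverse walks. Wang notes that the number of walks can be chosen adaptively, following Dagum, Karp, Luby and Ross~\cite{DKLR00}. For fixed $\alpha$, this already gives $O(1/\mu)$ time, so we do not claim that upper bound as new. Bertram and Jensen~\cite{BJ26} settle the worst-case and average-case complexity under several sets of queries. The lower bounds in~\cite{Wang24,BJ26} all hold for specially constructed graphs.

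For small $\alpha$, recent algorithms compute approximate Personalized PageRank vectors with a reduced dependence on $1/\alpha$~\cite{CWY26,LXYZ26}. These are worst-case bounds for a different output.

\subsection{Instance-Optimal Methods}
The closest work is that of Thorup and Wang~\cite{TW25}. For directed graphs in the global model, they define an instance parameter $T^*$ and prove an upper bound of $O(T^*\log n)$. When all degrees are at most $0.9n$, they prove a lower bound of $\Omega(T^*/\log^{3/2}n)$ by turning unvisited nodes into nodes that feed the target. Section~\ref{sec:global} adapts this planting idea to undirected graphs.

Bertram, Jensen, Thorup, Wang and Yan~\cite{BJTWY26} obtain instance optimality up to polylogarithmic factors for single-pair Personalized PageRank on directed graphs when $n$ is unknown. They also show that it is impossible on dense graphs when $n$ is known. Theorem~\ref{thm:limits}(b) is in the same spirit.

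\section{Algorithm}\label{sec:algorithm}

\subsection{The Trace Cost}
We first define the quantity that our upper and lower bounds share.

\begin{definition}[Trace Cost]
For $\e>0$, let $\Phi(\e)$ be the minimum of $|S|+\lambda k$ over all sets $S\subseteq E$ and integers $k\ge1$ such that
\begin{equation}\label{eq:trace}
\E\left[\min\left\{1,\frac{|W\setminus S|}{k}\right\}\right]\le\e .
\end{equation}
\end{definition}

We call $S$ the \emph{core} and $k$ the \emph{allowance}. A walk is \emph{cheap} if $|W\setminus S|<k$, and \emph{expensive} otherwise. Condition~\eqref{eq:trace} implies that a walk is expensive with probability at most $\e$. It also implies that, among $\lambda/\e$ walks, the cheap ones use at most $\lambda k$ edges outside the core in expectation.

Taking $S=\emptyset$ gives $\Phi(\e)\le\lambda(1+\E[L]/\e)$, but the trace cost can be far smaller. On a long cycle, with $\e$ and $\lambda$ constant, a PageRank walk takes about $1/\alpha$ steps, while a core of $O(1/\sqrt\alpha)$ edges around $t$ satisfies~\eqref{eq:trace} with $k=1$.

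\subsection{Key Idea of \pool}
Plain sampling of reverse walks wastes queries in two ways. First, long walks traverse the same edges repeatedly. A cache removes this waste. Second, a walk may enter a region that is very costly to traverse, although walks enter it too rarely to affect the estimate. A fixed cutoff does not help, because the right allowance depends on the graph.

We therefore keep a pool of $b$ walks in progress and grant each of them one \emph{cache miss} per round. A finished walk is replaced at once. When the finished walks have collected a total score of $\Lambda$, we stop and abandon the rest. The abandoned walks could have added at most $b$ to the total, which is harmless if $b\le c\Lambda/2$. As long as expensive walks fill at most half of the pool, they receive at most half of the misses.

\subsection{The \pool\ Algorithm}
Algorithm~\ref{alg:pool} gives the details. To \emph{launch} a walk is to place it at $t$ and draw its length. Stopping at a fixed total score is the rule of~\cite{DKLR00}.

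\begin{algorithm}[t]
\caption{The \pool\ Algorithm}\label{alg:pool}
\KwIn{Target $t$, distribution of $L$, relative error $c$, failure probability $p_f$}
\KwOut{Estimate of $n\pi(t)$}
$b\gets\lceil8\lambda/c\rceil$, \ $\Lambda\gets2b/c$, \ $Z\gets0$, \ $N\gets b$\;
Query $d_t$, and launch one walk in each of $b$ slots\;
\While{true}{
 \For{each slot $j=1,\dots,b$}{
  \Repeat{a miss occurs}{
   Let $v$ be the position of the walk in slot $j$\;
   \eIf{the walk has no steps left}{
     $Z\gets Z+1/d_v$\;
     \lIf{$Z\ge\Lambda$}{\Return $d_t\Lambda/N$}
     Launch a new walk in slot $j$, and set $N\gets N+1$\;
   }{
     Draw $i$ uniformly from $\{1,\dots,d_v\}$\;
     If $(v,i)$ is not cached (a \emph{miss}), query and cache this neighbor and its degree\;
     Move the walk to the $i$-th neighbor of $v$\;
   }
  }
 }
}
\end{algorithm}

\section{Theoretical Analysis}\label{sec:analysis}
Give the $i$-th launched walk the $i$-th of a sequence of independent random tapes. Let $W_i$ and $Y_i$ be the trace and score it would have if run to completion. The pairs $(W_i,Y_i)$ are then independent copies of $(W,Y)$, regardless of the schedule. Write $\Sigma_j=Y_1+\dots+Y_j$.

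\subsection{Correctness}

\begin{lemma}\label{lem:correct}
With probability at least $1-2p_f^2$, \pool\ returns an accurate estimate and launches at most $6b/(c\mu)$ walks.
\end{lemma}

\begin{proof}
Until the algorithm returns, $Z<\Lambda$ and at most $b$ launched walks are missing from $Z$. Hence $\Sigma_N<\Lambda+b$ at all times. Since $\Sigma_j\to\infty$ and every walk is finite, the algorithm terminates. At termination we also have $\Sigma_N\ge Z\ge\Lambda$. Define
\[
N_-=\left\lfloor\frac{\Lambda}{(1+c)\mu}\right\rfloor,\qquad N_+=\left\lceil\frac{\Lambda}{(1-c)\mu}\right\rceil ,
\]
and note that $c^2\Lambda/8=cb/4\ge2\lambda$.

If the final $N$ is at most $N_-$, then $\Sigma_{N_-}\ge\Lambda$. By Fact~\ref{fact:chernoff} with $M=\Lambda/(1+c)$ and $\gamma=c$, this has probability at most $e^{-c^2\Lambda/8}\le p_f^2$.

If $N\ge N_+$, then $\Sigma_{N_+}<(1+c/2)\Lambda\le(1-c/2)\Lambda/(1-c)$. By Fact~\ref{fact:chernoff} with $M=\Lambda/(1-c)$ and $\gamma=c/2$, this also has probability at most $p_f^2$.

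Otherwise $N_-<N<N_+$, so $\Lambda/N\in(1\pm c)\mu$, and the output is accurate by Equation~\eqref{eq:reverse}. Finally, $N_+\le3\Lambda/\mu=6b/(c\mu)$.
\end{proof}

\subsection{Query Cost and Time Cost}

\begin{lemma}\label{lem:queries}
With probability at least $1-p_f$, \pool\ makes at most $\frac{63}{c}\,\Phi(c\mu/24)$ queries.
\end{lemma}

\begin{proof}
Let $(S,k)$ attain $\Phi(c\mu/24)$, and define
\[
U=\sum_{i\le6b/(c\mu)}\min\{1,|W_i\setminus S|/k\}.
\]
Then $\E[U]\le b/4$. Since $b\ge16\lambda$, Fact~\ref{fact:chernoff} gives $\Pr\{U\ge b/2\}\le e^{-b/12}\le p_f^{4/3}$. By Lemma~\ref{lem:correct}, with probability at least $1-2p_f^2-p_f^{4/3}\ge1-p_f$, we have $U<b/2$ and every launched walk is counted in $U$. Assume this event.

Fewer than $b/2$ launched walks are expensive, and the cheap ones together use at most $|S|+kb/2$ distinct edges. An edge causes at most two misses, one from each end. Thus cheap walks cause at most $2|S|+kb$ misses.

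A \emph{round} is one pass over the slots. Every complete round has exactly $b$ misses, caused by $b$ different walks, and at least half of these walks are cheap. The last round has fewer than $b$ misses. The total number of misses is therefore at most $2(2|S|+kb)+b\le4|S|+3kb$. Each miss costs two queries, and $b\le9\lambda/c$. So the number of queries is at most $8|S|+7kb\le63(|S|+\lambda k)/c$.
\end{proof}

\begin{lemma}\label{lem:time}
With the cache stored in a hash table, the expected running time of \pool\ for PageRank is $O(\lambda/(\alpha c^2\mu))$.
\end{lemma}

\begin{proof}
Fewer than $\tau=\min\{j:\Sigma_j\ge\Lambda+b\}$ walks are launched. Wald's identity gives $\mu\,\E[\tau]\le\Lambda+b+1=O(\lambda/c^2)$. Applying it again, the first $\tau$ walks take $O(\E[\tau]\cdot\E[L+1])=O(\E[\tau]/\alpha)$ expected time.
\end{proof}

\subsection{A Lower Bound on Every Instance}
For $F\subseteq E$, let $h(F)=\Pr\{W\cap F\ne\emptyset\}$. This function is monotone and subadditive. A neighbor or pair query \emph{touches} an edge if it returns that edge or tests it. Each query touches at most one edge. We first show that a correct algorithm must touch every set that reverse walks hit often enough.

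\begin{lemma}[Traps]\label{lem:trap}
Let $h(F)>16c\mu$. On input $(G,t)$, a $(c,p_f)$-correct algorithm returns an accurate estimate without touching $F$ with probability at most $p_f$.
\end{lemma}

\begin{proof}
Delete the edges of $F$. Each deleted edge vacates two positions in adjacency lists. Fill each position with a separate new node $z$, and attach a gadget of further new nodes to $z$. For a large integer $D$, we obtain three graphs.
\begin{itemize}
\item In $G_0$, each $z$ belongs to its own clique of order $D$.
\item In $G_1$, each $z$ has $D$ pendant leaves.
\item In $G_2$, each $z$ has one further neighbor $z'$, which has $D$ pendant leaves.
\end{itemize}
All old nodes keep their degrees. A run that does not touch $F$ never sees a new node, so it is identical on $G$, $G_0$, $G_1$ and $G_2$.

Let $\mu_i$ be the mean score in $G_i$. Couple the reverse walks in all four graphs until the walk in $G$ first crosses $F$. The walks that never do so contribute the same amount $a$ to each $\mu_i$. The others arrive at some $z$ with $R\ge0$ steps left. Let $h_{\rm odd}$ and $h_{\rm even}$ be the probabilities of arriving with $R$ odd and even, so that $h_{\rm odd}+h_{\rm even}=h(F)$.

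Fix $R$ and let $D\to\infty$. In $G_0$, the walk stays in the clique with probability tending to $1$, so its expected score tends to $0$. In $G_1$, if $R$ is odd, it ends at a leaf with probability tending to $1$. In $G_2$, it scores $1/2$ if $R=0$. If $R\ge2$ is even, it moves to $z'$ with probability $1/2$, and then ends at a leaf with probability tending to $1$. By dominated convergence,
\[
\mu_0=a+o(1),\qquad\mu_1\ge a+h_{\rm odd}-o(1),\qquad\mu_2\ge a+h_{\rm even}/2-o(1).
\]
Since $\max\{h_{\rm odd},h_{\rm even}/2\}\ge h(F)/3$, for large $D$ we have
\[
\max\{\mu_1,\mu_2\}-\mu_0>\frac{16c\mu}3\ge\frac{4c\mu}{1-c^2}.
\]
The right side is the length of the interval $\left[\frac{1-c}{1+c}\mu,\frac{1+c}{1-c}\mu\right]$, so some $\mu_i$ lies outside this interval. By Equation~\eqref{eq:reverse}, no estimate is accurate for both $G$ and this $G_i$. Every run of the kind in the statement is therefore a failing run on $G_i$.
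\end{proof}

We will choose $F$ at random. The next lemma, a standard stopping-time argument, bounds the mean of $h(F)$ in terms of a quantile.

\begin{lemma}\label{lem:blocks}
Let $\eta>0$, and let $E'\subseteq E$ satisfy $h(\{e\})\le\eta$ for all $e\in E'$. Let $F$ contain each edge of $E'$ independently with the same probability. If $\Pr\{h(F)>\eta\}\le1/4$, then $\E[h(F)]\le5\eta/3$.
\end{lemma}

\begin{proof}
Scan $E'$ in a fixed order, adding the edges of $F$ to a current block. Close the block as soon as its $h$-value exceeds $\eta$, and start a new one. A closed block has value at most $2\eta$, and the final open block has value at most $\eta$. Whenever a block is started, the unscanned edges are independent of the past. By monotonicity, the block is then closed with probability at most $1/4$. The expected number of closed blocks is thus at most $1/3$, and subadditivity gives $\E[h(F)]\le2\eta/3+\eta$.
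\end{proof}

\begin{theorem}[Lower Bound]\label{thm:lower}
Suppose that a $(c,p_f)$-correct algorithm makes at most $Q$ queries on $(G,t)$ with probability at least $1/2$. Then $\Phi(48c\mu)\le5Q+\lambda$.
\end{theorem}

\begin{proof}
Let $\eta=16c\mu$. Let $\mathcal E$ be the event that the run on $(G,t)$ makes at most $Q$ queries and is accurate, so $\Pr\{\mathcal E\}\ge0.49$. Let $T$ be the set of edges that the run touches. By Lemma~\ref{lem:trap},
\begin{equation}\label{eq:must}
\Pr\{\mathcal E\text{ and }T\cap F=\emptyset\}\le p_f\qquad\text{for every $F$ with }h(F)>\eta .
\end{equation}

\emph{Step 1: few edges are heavy.} Let $S_0=\{e:h(\{e\})>\eta\}$. By~\eqref{eq:must}, each $e\in S_0$ satisfies $\Pr\{e\in T\mid\mathcal E\}\ge1/2$. Since $|T|\le Q$ on $\mathcal E$, we get $|S_0|\le2Q$.

\emph{Step 2: one run supplies the rest of the core.} Let $k=\lfloor2Q/\lambda\rfloor+1$. Independently of the algorithm, let $F$ contain each edge of $E\setminus S_0$ independently with probability $1-e^{-1/k}$. Fix a run in $\mathcal E$. The sets $F\cap T$ and $F\setminus T$ are independent, and $F\cap T$ is empty with probability at least $e^{-Q/k}\ge\sqrt{p_f}$. Averaging~\eqref{eq:must} over $F$ gives
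\[
p_f\ \ge\ \Pr\{\mathcal E,\ T\cap F=\emptyset,\ h(F)>\eta\}\ \ge\ \sqrt{p_f}\cdot\E\left[\mathbf 1_{\mathcal E}\cdot\Pr\nolimits_F\{h(F\setminus T)>\eta\}\right].
\]
Hence some run in $\mathcal E$ has $\Pr_F\{h(F\setminus T)>\eta\}\le\sqrt{p_f}/0.49<1/4$. Fix its set $T$, and put $S=S_0\cup T$. Then $|S|\le3Q$.

\emph{Step 3: the pair $(S,k)$ is feasible.} The set $F\setminus T$ is an independent sample of $E\setminus S$, and $E\setminus S$ contains no edge of $S_0$. Lemma~\ref{lem:blocks} gives $\E_F[h(F\setminus T)]\le5\eta/3$. Exchanging the expectations over $F$ and $W$,
\[
\E_F[h(F\setminus T)]=\E_W\left[1-e^{-|W\setminus S|/k}\right]\ge(1-1/e)\cdot\E_W\left[\min\{1,|W\setminus S|/k\}\right].
\]
So~\eqref{eq:trace} holds with $\e=3\eta=48c\mu$. Finally, $|S|+\lambda k\le3Q+(2Q+\lambda)$.
\end{proof}

\subsection{Instance Optimality}
We next show that a tailored algorithm attains the trace cost.

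\begin{lemma}\label{lem:tailored}
For every instance, $\OPT_{c,p_f}(G,t)\le13\,\Phi(c\mu/4)$.
\end{lemma}

\begin{proof}
Let $\e=c\mu/4$, and let $(S,k)$ attain $\Phi(\e)$. The algorithm stores a copy of $G$. On an input $G'$, it first checks the name and degree of the target. It then samples $\lceil2\lambda/\e\rceil$ reverse walks in its copy and discards the expensive ones. It replays the cheap walks in $G'$ using the same list positions and a cache, and compares all names and degrees. At the first mismatch, it switches to \pool. If there is none, it returns $d_t\mu$.

On $G$, the replayed walks use at most $|S|+3\lambda k$ distinct edges in expectation. Each edge costs at most four queries, which gives the stated bound.

For correctness on $G'$, assume the first check passes. Let $\beta$ be the probability that a sampled walk is cheap and has a mismatch. If $\beta>\e$, then all replays match with probability at most $e^{-2\lambda}=p_f^2$. If $\beta\le\e$, then the matching walks have total probability at least $1-2\e$, and each has the same probability and score in both graphs. The mean score $\mu'$ of $G'$ then satisfies $|\mu'-\mu|\le c\mu/2\le c\mu'$, so $d_t\mu$ is accurate. By Lemma~\ref{lem:correct}, the failure probability is at most $3p_f^2\le p_f$.
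\end{proof}

\begin{theorem}[Main Theorem]\label{thm:main}
In the crawl model, the following hold for every distribution of $L$ and every instance $(G,t)$, with $K=1152$.
\begin{enumerate}
\item[(a)] $\frac1{10}\left(\Phi(48c\mu)-\lambda\right)\le\OPT_{c,p_f}(G,t)\le13\,\Phi(c\mu/4)$.
\item[(b)] \pool\ is $(c,p_f)$-correct, and with probability at least $1-p_f$ it makes at most $\frac Kc\left(\OPT_{c/K,\,p_f}(G,t)+\lambda\right)$ queries.
\item[(c)] A $(c,p_f)$-correct variant of \pool\ meets the bound of (b) in expectation, up to an absolute constant factor.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The upper bound is Lemma~\ref{lem:tailored}. For the lower bound, apply Theorem~\ref{thm:lower} with $Q$ equal to twice the expected number of queries, using Markov's inequality.

(b) Part (a) with error $c/K$ gives $\Phi(c\mu/24)\le10\,\OPT_{c/K,\,p_f}(G,t)+\lambda$. Now apply Lemmas~\ref{lem:correct} and~\ref{lem:queries}.

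(c) Interleave independent copies $j=1,2,\dots$ of \pool, where copy $j$ has failure parameter $p_f^{\,j}$. Give the $s$-th query to copy $j$ if $2^{j-1}$ is the largest power of two dividing $s$, and return the first answer produced. By Lemma~\ref{lem:correct}, this fails with probability at most $\sum_j2p_f^{2j}\le p_f$.

Write $\Phi=\Phi(c\mu/24)$. Replacing $\lambda$ by $j\lambda$ multiplies the trace cost by at most $j$. Call copy $j$ \emph{fast} if it needs at most $63j\Phi/c$ queries. By Lemma~\ref{lem:queries}, it is fast with probability at least $1-p_f^{\,j}$, and then the whole procedure stops within $2^j\cdot64j\Phi/c$ queries. The first fast copy is copy $j$ with probability at most $p_f^{\,j-1}$. The expected cost is thus at most $\sum_jp_f^{\,j-1}2^j\cdot64j\Phi/c=O(\Phi/c)$.
\end{proof}

\begin{corollary}\label{cor:fixed}
Fix $\alpha$, $c$ and $p_f$. In the crawl model, every instance satisfies
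\[
1+\OPT_{c,p_f}(G,t)=\Theta\left(\frac{d_t}{n\pi(t)}\right),
\]
and the expected running time of \pool\ is of the same order.
\end{corollary}

\begin{proof}
The upper bound is Lemma~\ref{lem:time}. For the lower bound, the probability that a reverse walk has a last step, and that this step goes from $u$ to a given neighbor, is $(1-\alpha)\Pr\{X_L=u\}/d_u\le(1-\alpha)\mu$. Hence $\Pr\{W\not\subseteq S\}\ge(1-\alpha)(1-2|S|\mu)$ for every $S$. Any pair satisfying~\eqref{eq:trace} therefore has $|S|\ge1/(4\mu)$ or $k\ge(1-\alpha)/(2\e)$. This gives $\Phi(48c\mu)\ge(1-\alpha)/(11\mu)$, and Theorem~\ref{thm:main}(a) completes the proof.
\end{proof}

\header{Other Diffusions.}
Suppose that each node carries a value $f(v)\in(0,1]$, revealed with its degree, and that the goal is to estimate $\mu=\E[f(X_L)]$. For geometric $L$, this is coordinate $t$ of the solution of $(I-(1-\alpha)P)x=\alpha f$. Theorem~\ref{thm:main} holds for this problem too, with score $f(X_L)$ and the factor $d_t$ dropped from the outputs. Only Lemma~\ref{lem:trap} needs a change. Use the graph $G_0$ twice, once with value $1/D$ and once with value $1$ on all new nodes. The two means then differ by $h(F)-o(1)$.

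\section{The Global Model}\label{sec:global}
When $n$ is known, a lower bound can no longer add nodes. It must reuse nodes of $G$ and hide the resulting changes in degrees.

\begin{theorem}\label{thm:global}
Let $g$ be the number of nodes other than $t$ whose degree exceeds $0.9n$. In the global model, for every $\alpha$ and every instance,
\[
\OPT_{c,p_f}(G,t)\ \ge\ \frac1{20000}\min\left\{\frac{\alpha(1-\alpha)}{g+1}\cdot\frac{d_t}{n\pi(t)},\ \frac n{\ln n}\right\}-1 .
\]
\end{theorem}

\begin{proof}
Let $H$ be the set of these $g$ nodes, and define
\[
r=\left\lceil\frac{4(g+1)\,n\pi(t)}{\alpha(1-\alpha)}\right\rceil,\qquad q=200\max\left\{\frac r{d_t},\frac{\ln n}n\right\}.
\]
Since $n\pi(t)\ge\alpha$, we have $4(g+1)\le r\le5(g+1)n\pi(t)/(\alpha(1-\alpha))$. It therefore suffices to prove $\OPT\ge1/(20q)-1$. We may assume $q\le1$, so that $r\le d_t/200$ and $n\ge800$.

\emph{Choosing the nodes.} Let $U$ be a uniformly random $r$-subset of $N(t)\setminus H$, and let $V'=V\setminus(H\cup U\cup\{t\})$. Let $B$ contain each node of $V'$ independently with probability $q$. Any fixed node lies in $U\cup B$ with probability at most $2r/d_t+q\le2q$.

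Each $u\in V'$ has at least $0.1n-2r\ge0.09n$ non-neighbors in $V'\setminus\{u\}$. The expected number of them in $B$ is at least $18\max\{r,\ln n\}$. By Fact~\ref{fact:chernoff} and a union bound, with probability at least $1-1/n$ every $u\in V'$ has at least $r$ non-neighbors in $B\setminus\{u\}$. In that case we build a graph $G'$ as follows.

\emph{Rewiring.} Delete all edges inside $U$ and all edges between $U$ and $V'$. Each $u\in V'\setminus B$ loses at most $r$ neighbors. Join it to equally many distinct non-neighbors in $B$, placed in the vacated positions of its list. Order the new lists of the nodes in $U\cup B$ arbitrarily. The graph $G'$ is simple and has the same node set as $G$. A query has the same answer in both graphs whenever its arguments and its answer in $G$ avoid $U\cup B$.

In $G'$, each node of $U$ is adjacent to $t$ and has degree at most $g+1$. Counting only the one-step walks from $U$ gives
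\[
n\pi_{G'}(t)\ge\frac{r\,\alpha(1-\alpha)}{g+1}\ge4n\pi(t).
\]
Hence no estimate is accurate for both $G$ and $G'$.

\emph{Indistinguishability.} Suppose that a correct algorithm makes at most $1/(20q)$ expected queries on $G$. With probability at least $0.49$, its run is accurate and makes at most $1/(10q)$ queries. Such a run involves at most $1/(5q)$ nodes, so it meets $U\cup B$ with probability at most $0.4$. With probability at least $0.49\,(0.6-1/n)>0.29$, the graph $G'$ exists and the same run fails on it. By averaging, the algorithm fails with probability above $p_f$ on some fixed $G'$, a contradiction.
\end{proof}

Combining Theorem~\ref{thm:global}, Lemma~\ref{lem:time} and Equation~\eqref{eq:worst} gives the following.

\begin{corollary}\label{cor:global}
Fix $\alpha$, $c$ and $p_f$, and suppose that $O(1)$ nodes have degree above $0.9n$. If $m\le n^2/\ln^2n$ or $d_t\le n/\ln n$, then the optimal expected time on $(G,t)$ in the global model is $\Theta(d_t/(n\pi(t)))$, and \pool\ attains it. Without the condition on $m$ and $d_t$, \pool\ is optimal within a factor $O(\log n)$.
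\end{corollary}

The next theorem shows that the factor $1/c$ in Theorem~\ref{thm:main} is necessary, and that the global model requires restrictions on both the degrees and $\alpha$. Its proof is in the Appendix.

\begin{theorem}[Limits]\label{thm:limits}
Let $p_f=1/100$.
\begin{enumerate}
\item[(a)] In the crawl model with $\alpha=1/2$ and $c\le1/100$, every $(c,p_f)$-correct algorithm makes $\Omega(1/c^2)$ expected queries on some instance with $\OPT_{c/K,\,p_f}=O(1/c)$.
\item[(b)] In the global model with fixed $\alpha$ and $c$, every $(1/2,p_f)$-correct algorithm makes $\Omega(n)$ expected queries on some $n$-node instance with $\OPT_{c,p_f}=O(1)$.
\item[(c)] If $\alpha$ is small enough in terms of $n$ and $c$, the conclusion of (b) holds with an instance of maximum degree below $0.9n$.
\end{enumerate}
\end{theorem}

\section{Conclusion}\label{sec:conclusion}
We have characterized the query complexity of single-node PageRank on each individual undirected graph. For fixed $\alpha$, it is $\Theta(d_t/(n\pi(t)))$. For general $\alpha$ and other walk lengths, it is the trace cost, up to constant factors in the cost and the error, and one simple algorithm achieves it at constant accuracy. Two questions remain. We have not determined whether the slack in the error can be removed for general $\alpha$. Also, for small $\alpha$, \pool\ may spend most of its time on cached edges. Can those steps be skipped, so that the running time is almost linear in the trace cost?

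\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:limits}(a)}
For $z\in\{0,1\}^D$, give $t$ the neighbors $v_1,\dots,v_D$, and attach a pendant leaf to $v_i$ exactly when $z_i=0$. Let $\theta$ be the fraction of ones in $z$. Conditioning on the first step shows that a walk from $v_i$ has mean score $(1+\mu)/2$ if $z_i=1$, and $(3+2\mu)/7$ if $z_i=0$. Hence
\[
\mu=\frac1{2D}+\frac\theta2\cdot\frac{1+\mu}2+\frac{1-\theta}2\cdot\frac{3+2\mu}7,\qquad\text{that is,}\qquad\mu=\frac{6+\theta+14/D}{24-3\theta}.
\]
Since $\mu\ge1/4$ and $\E[L]=1$, Lemma~\ref{lem:tailored} gives $\OPT_{c/K,\,p_f}=O(1/c)$ for every $z$.

The derivative of $\ln\mu$ in $\theta$ is at least $1/8$. So two instances whose values of $\theta$ differ by at least $32c$ have no accurate estimate in common. Draw the bits independently, either all with bias $1/2+20c$ or all with bias $1/2-20c$. For large $D$, a correct algorithm identifies the bias with probability at least $0.98$. Each query reveals at most one new bit, so the classical bound for distinguishing two coins forces $\Omega(1/c^2)$ expected queries for some $z$. \qed

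\subsection{Proof of Theorem~\ref{thm:limits}(b)}
Write $\rho(v)=n\pi(v)$. Then $\sum_v\rho(v)=n$, and $\rho(v)=\alpha+(1-\alpha)\sum_{u\in N(v)}\rho(u)/d_u$ for non-isolated $v$. Choose a constant $r$ such that $a=\alpha(1-\alpha)r\ge\max\{13,3/c\}$, and let $n$ be large. For an $r$-subset $R\subseteq V\setminus\{t\}$, let $G_R$ consist of a clique on $V\setminus R$, with the nodes of $R$ attached to $t$ as leaves. Let $G_R^+$ be $G_R$ with all edges inside $R$ added.

Consider any graph in which $d_t=n-1$, the nodes of $R$ are leaves, and all other degrees are at least $n/2$. The nodes outside $R$ contribute at most $2$ to the sum in the recurrence for $\rho(t)$, and each leaf has $\alpha\le\rho(w)\le\alpha+\rho(t)/(n-1)$. Thus
\begin{equation}\label{eq:leaves}
a\le\rho(t)\le a+3 .
\end{equation}
In $G_R^+$, the nodes $w\in R$ have degree $r$ and a common value $\rho(w)\le1+\rho(t)/(\alpha(n-1))$, which gives $\rho(t)\le4$. So no estimate has relative error at most $1/2$ on both $G_R$ and $G_R^+$.

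\emph{The tailored algorithm.} Check that $d_t=n-1$ and that the nodes of $R$ have degree $1$. Then check that $O(1)$ random other nodes have degree $n-r-1$. Return $a$ if all checks pass, and run \pool\ otherwise. Once the first checks pass, a node of degree $n-r-1$ is adjacent to every other node outside $R$. If at least two thirds of the nodes of $V\setminus(R\cup\{t\})$ have this degree, then~\eqref{eq:leaves} applies and $a$ is accurate. Otherwise the sample detects a violation with probability at least $1-p_f/2$. Hence $\OPT_{c,p_f}(G_R,t)=O(1)$.

\emph{The lower bound.} Choose $R$ and the orders of the lists outside $R$ uniformly at random. The graphs $G_R$ and $G_R^+$ agree on all queries with no argument in $R$. Until a node of $R$ appears as an argument or an answer, $R$ is by symmetry uniform among the nodes that have not appeared. Each of the first $n/8$ queries therefore exposes such a node with probability $O(r/n)$. If a correct algorithm made at most $\gamma n$ expected queries on every $G_R$, for a small enough constant $\gamma$, it would fail on a random $G_R^+$ with probability above $1/2$. \qed

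\subsection{Proof of Theorem~\ref{thm:limits}(c)}
Let $C_t$ be the component of $t$, and let $\mathrm{vol}(C_t)$ be the sum of its degrees. As $\alpha\to0$, the value $n\pi(t)$ tends to $|C_t|\,d_t/\mathrm{vol}(C_t)$. There are finitely many graphs on $n$ nodes, so we can choose $\alpha$ such that $n\pi(t)$ is within a factor $1\pm c/10$ of this limit on all of them.

Let $n$ be a large multiple of $10$. Let $G_\circ$ be the disjoint union of a clique of order $n/10$ containing $t$ and a star with center $x$ on the remaining nodes. For a clique node $u\ne t$ and a leaf $w$, let $G_{uw}$ be $G_\circ$ with the edge $uw$ appended to both lists. The limit is $1$ in $G_\circ$ and $10-o(1)$ in $G_{uw}$, so no estimate has relative error at most $1/2$ on both.

\emph{The tailored algorithm.} Check $d_t$ and the edges $tu$, $uw$ and $wx$. For $O(1)$ random nodes, check that the degree is as in $G_{uw}$ and that the node equals or is adjacent to $t$ or $x$. Return the value for $G_{uw}$ if all checks pass, and run \pool\ otherwise. If all but $\gamma n$ nodes would pass, then $|C_t|\ge(1-\gamma)n$, and $\mathrm{vol}(C_t)$ is within $\gamma n^2$ of its value $\Theta(n^2)$ in $G_{uw}$. For a small constant $\gamma=\gamma(c)$, the stored value is then accurate. Otherwise the sample detects a violation with probability at least $1-p_f/2$. Hence $\OPT_{c,p_f}(G_{uw},t)=O(1)$.

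\emph{The lower bound.} The graphs $G_\circ$ and $G_{uw}$ agree on all queries that have neither $u$ nor $w$ as an argument. For uniformly random $u$ and $w$, the first $Q$ queries of a run on $G_\circ$ include one that does with probability $O(Q/n)$. If a correct algorithm made at most $\gamma'n$ expected queries on every $G_{uw}$, for a small enough constant $\gamma'$, it would fail on $G_\circ$ with probability above $1/2$. \qed

\end{document}
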